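\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\hspec}{hspec}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\rist}{rist}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}

\title[Two diagonals and Hausdorff spectra]{Two diagonals and the finitely generated Hausdorff spectrum of regular branch groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hausdorff spectra, regular branch groups, profinite groups}
\subjclass[2020]{Primary: 20E08, 20E18; Secondary: 28A78}

\begin{document}

\begin{abstract}
We give a short elementary proof of a theorem of Fariña-Asategui, Garaialde Ocaña and Uria-Albizuri: the closure of a finitely generated regular branch group has boundedly generated closed subgroups of every Hausdorff dimension in $[0,1]$. Our subgroups are generated by two diagonal copies of a branching subgroup, and one commutator identity determines their size. The proof covers all nice filtrations at once and needs no just infiniteness assumption.

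In a final section, not needed for this proof, we show that the dimension of these subgroups is the same for every filtration. This answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be an infinite countably based profinite group. A \emph{filtration} of $\Gamma$ is a descending chain $\mathcal F=\{\Gamma_i\}_{i\ge0}$ of open normal subgroups with $\Gamma_0=\Gamma$ and trivial intersection. It determines a metric on $\Gamma$, and hence a Hausdorff dimension. Building on work of Abercrombie \cite{Abercrombie}, Barnea and Shalev \cite[Theorem 2.4]{BarneaShalev} showed that every closed subgroup $H\le\Gamma$ satisfies
\begin{equation}\label{eq:BS}
\hdim^{\mathcal F}_\Gamma(H)=\liminf_{i\to\infty}\lambda_i(H),\qquad\text{where}\quad
\lambda_i(H):=\frac{\log|H\Gamma_i:\Gamma_i|}{\log|\Gamma:\Gamma_i|}.
\end{equation}
The dimension is \emph{strong} if the limit exists. The dimensions of all closed subgroups form the \emph{Hausdorff spectrum} $\hspec^{\mathcal F}(\Gamma)$. Allowing only finitely generated, or only $b$-generated, closed subgroups gives the subsets $\hspec^{\mathcal F}_{\mathrm{fg}}(\Gamma)$ and $\hspec^{\mathcal F}_{b}(\Gamma)$.

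Klopsch \cite{Klopsch} proved that profinite branch groups have spectrum $[0,1]$ for the level-stabilizer filtration $\mathcal S$. He asked whether a finitely generated one can have uncountable finitely generated spectrum, and Shalev \cite[Problem 17]{Shalev} posed a similar problem for pro-$p$ groups. Abért and Virág \cite{AbertVirag} realized every dimension by a $3$-generated subgroup of the group of $p$-adic automorphisms, but that group is not finitely generated. Both questions were settled by Fariña-Asategui, Garaialde Ocaña and Uria-Albizuri \cite[Theorem 2]{FGU}; see \cite{Retracts} for a later application of their method. Our aim is a simpler proof of their theorem, in the following form. Definitions are given in Sections~\ref{sec:prelim} and~\ref{sec:nice}.

\begin{Theorem}\label{thm:main}
Let $m\ge2$ and let $G\le\Aut T_m$ be a regular branch group whose closure $\Gamma$ is topologically finitely generated, for instance a finitely generated regular branch group. Then there is $b\ge2$ such that
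\[
\hspec_b^{\mathcal N}(\Gamma)=\hspec_{\mathrm{fg}}^{\mathcal N}(\Gamma)=\hspec^{\mathcal N}(\Gamma)=[0,1]
\]
for $\mathcal N=\mathcal S$, and more generally for every nice filtration $\mathcal N$ of $\Gamma$. One may take $b=2d(K)$, where $K$ is any open normal branching subgroup of $\Gamma$.
\end{Theorem}

In \cite{FGU} the statement for general nice filtrations assumes that $G$ is just infinite. For the first Grigorchuk group, whose usual branching subgroup is normal and $3$-generated, Theorem~\ref{thm:main} gives $b=6$.

We keep the outline of \cite{FGU}. One places copies of $K$ at a set $X$ of pairwise non-comparable vertices, and looks for a finitely generated subgroup of their product that contains enough copies of the commutator subgroup $K'$. In \cite[Lemmata 4.4 and 4.5]{FGU} this is done by constructing an element of infinite order and using its orbits to align suitably twisted generators, four families in all. The dimension is then computed from a series formula \cite[Proposition 3.4]{FGU}, from a theorem on the dimension of self-similar groups \cite[Theorem 2.3]{FGU}, and from a result on the dimension of commutator subgroups \cite[Proposition 3.1]{FG}.

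None of these tools is needed here. We take the diagonal copy of $K$ on $X$, which also occurs in \cite{FGU}, and add a second diagonal copy on the set
\[
\{xwx\mid x\in X,\ w\in W\},
\]
where $W$ is a fixed level of the tree. Repeating the word $x$ gives each $x\in X$ an address of its own, so that one commutator produces an element supported below $x$ alone. The dimension of $K'$ comes from the remark that conjugate subgroups of $K$ have the same image in $K/K'$. The only result on Hausdorff dimension that we quote is \eqref{eq:BS}.

Commutators of elements whose supports overlap in a single place are a classical device, going back at least to B.~H. and H.~Neumann \cite{Neumann}. On rooted trees they are used in \cite{BS, FGU, Siegenthaler}, among others. What is new in the proof is the choice of the second diagonal, together with the treatment of $K'$.

With some additional work, the restriction on the filtration can be removed altogether.

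\begin{Theorem}\label{thm:all}
Let $\Gamma$ and $K$ be as in Theorem~\ref{thm:main}. For every $\alpha\in[0,1]$ there is a $2d(K)$-generated closed subgroup of $\Gamma$ which has strong Hausdorff dimension $\alpha$ with respect to every filtration of $\Gamma$.
\end{Theorem}

When $\Gamma$ is a pro-$p$ group this covers the Frattini and $p$-power series, which answers \cite[Question 5]{FGU}. It also recovers \cite[Theorem 6]{FGU}, on the lower $2$-central and dimension series of the Grigorchuk group, without computing either series.

\subsection*{Organization}
Section~\ref{sec:prelim} collects two standard facts on branching subgroups. Section~\ref{sec:nice} computes the dimension of products of copies of $K$ and of $K'$. Section~\ref{sec:fg} contains the construction and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:all} proves Theorem~\ref{thm:all}.

\subsection*{Notation}
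Groups act on the right, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. We write $H'$ for the abstract commutator subgroup of $H$, and $\#S$ for the size of a finite set $S$. Generation of closed groups is meant topologically, and $d(H)$ is the least number of generators. We use $\lambda_i(H)$ also for subgroups that are not closed.

\section{Preliminaries}\label{sec:prelim}

\subsection{The tree and its automorphisms}
The vertices of $T_m$ are the finite words over $\{0,\dots,m-1\}$. The length of $v$ is $|v|$, and the words of length $n$ form the level $\Lv_n$. Two vertices are \emph{comparable} if one is a prefix of the other, and an \emph{antichain} is a set of pairwise non-comparable vertices. If $U$ and $V$ are antichains, then so is $UV=\{uv\mid u\in U,\ v\in V\}$, and each of its words has a unique factorization of this form.

The \emph{section} $g|_v$ of $g\in\Aut T_m$ is defined by $(vu)^g=v^gu^{g|_v}$. The pointwise stabilizer of $\Lv_n$ in a subgroup $H$ is $\St_H(n)$, and the level stabilizers define the profinite topology of $\Aut T_m$. The \emph{rigid stabilizer} $\rist_H(v)$ consists of the elements of $H$ that fix every vertex not having $v$ as a prefix. Let $g*v$ be the element of $\rist_{\Aut T_m}(v)$ with section $g$ at $v$. Then
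\begin{equation}\label{eq:conj}
(g*u)*v=g*vu\qquad\text{and}\qquad (g*v)^h=g^{h|_v}*v^h .
\end{equation}
For an antichain $V$, finite or infinite, put
\[
H*V:=\Big\{\prod_{v\in V}h_v*v\ \Big|\ h_v\in H\Big\}\qquad\text{and}\qquad \Delta_V(g):=\prod_{v\in V}g*v .
\]
Thus $H*V$ is a cartesian power of $H$, closed if $H$ is closed, and the diagonal map $\Delta_V$ is a continuous homomorphism. We abbreviate $H*\{v\}$ to $H*v$. If $U$ and $V$ are subsets of a common antichain, then computing coordinatewise gives
\begin{equation}\label{eq:comm}
[\Delta_U(g),\Delta_V(h)]=\Delta_{U\cap V}([g,h]).
\end{equation}

\subsection{Branching subgroups}
A subgroup $K$ is \emph{branching} if $K*\Lv_1\le K$. A group $G\le\Aut T_m$ is \emph{regular branch} if it is transitive on each level, contains all sections of its elements, and has a branching subgroup of finite index. These properties pass to the closure, and the closure of the branching subgroup is then open.

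From now on $\Gamma$ is as in Theorem~\ref{thm:main}. The next two lemmata are standard; compare \cite[Lemmata 4.1 and 4.2]{FGU}.

\begin{lemma}\label{lem:K}
The group $\Gamma$ has an open normal branching subgroup. Any such subgroup $K$ is finitely generated and satisfies:
\begin{enumerate}
\item[(i)] $K*V\le K$ for every antichain $V$;
\item[(ii)] $(K*v)^g=K*v^g$ and $(K'*v)^g=K'*v^g$ for all $g\in\Gamma$ and all vertices $v$;
\item[(iii)] $K*\Lv_n$ is open in $\Gamma$ for every $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the normal core of an open branching subgroup $K_0$. By \eqref{eq:conj}, the subgroup $K*\Lv_1\le K_0$ is normal in $\Gamma$, so it lies in $K$. Open subgroups of $\Gamma$ are finitely generated. Part (i) holds because $K$ is branching and closed, and (ii) follows from \eqref{eq:conj}. For (iii), note that $\St_\Gamma(n)\le\Gamma*\Lv_n$, and that $K*\Lv_n$ is closed and of finite index in $\Gamma*\Lv_n$.
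\end{proof}

We fix such a subgroup $K$.

\begin{lemma}\label{lem:W}
There is a level $W=\Lv_\ell$ such that, for every word $u$, the set $Wu$ meets every $K$-orbit on $\Lv_{\ell+|u|}$.
\end{lemma}

\begin{proof}
On each level $K$ has at most $|\Gamma:K|$ orbits. Choose $\ell$ so that their number is largest. Taking prefixes maps the orbits on $\Lv_{\ell+|u|}$ onto the orbits on $\Lv_\ell$, and by maximality this map is a bijection. So every vertex of $\Lv_{\ell+|u|}$ with prefix $w\in W$ lies in the orbit of $wu$.
\end{proof}

We fix $W$ and $\ell$ as well.

\section{Nice filtrations and dimensions of products}\label{sec:nice}

Following \cite[Definition 3.1]{FGU}, a filtration $\{\Gamma_i\}$ is \emph{nice} if, for each $n\ge1$ and all large $i$, the images of the groups $\rist_\Gamma(v)$, $v\in\Lv_n$, generate their direct product in $\Gamma/\Gamma_i$. (The definition there asks for an abstract isomorphism with the direct product, which is equivalent by comparing orders.) The filtration $\mathcal S=\{\St_\Gamma(i)\}$ is nice, since for $i\ge n$ these groups move disjoint subsets of $\Lv_i$.

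For any filtration, $\lambda_i$ is monotone, and $\lambda_i(H)\le\lambda_i(A)+\lambda_i(B)$ whenever $H\subseteq AB$. Since $|\Gamma:\Gamma_i|\to\infty$, passing to a subgroup of finite index changes $\lambda_i$ by $o(1)$.

The first lemma is the computation behind Klopsch's theorem; compare \cite[Lemma 3.2]{FGU}.

\begin{lemma}\label{lem:dimK}
Every nice filtration satisfies
\begin{equation}\label{eq:dim}
\lim_{i\to\infty}\lambda_i(K*S)=\frac{\#S}{m^n}\qquad\text{for all $n\ge1$ and all $S\subseteq\Lv_n$.}
\end{equation}
\end{lemma}

\begin{proof}
The groups $K*v$, $v\in\Lv_n$, are conjugate in $\Gamma$, and for large $i$ their images in $\Gamma/\Gamma_i$ generate their direct product. Hence $\lambda_i(K*S)=\#S\cdot m^{-n}\lambda_i(K*\Lv_n)$, and $\lambda_i(K*\Lv_n)\to1$ by Lemma~\ref{lem:K}(iii).
\end{proof}

For the filtration $\mathcal S$, much more general versions of the next lemma are known \cite{AbertVirag, FA, FG}. The case we need follows from counting orbits.

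\begin{lemma}\label{lem:dimKprime}
If a filtration satisfies \eqref{eq:dim}, then also $\lambda_i(K'*S)\to\#S/m^n$ for all $n\ge1$ and all $S\subseteq\Lv_n$.
\end{lemma}

\begin{proof}
Let $u$ be a word of length $j$. By Lemma~\ref{lem:W}, each $K*v$ with $v\in\Lv_{\ell+j}$ is conjugate in $K$ to some $K*wu$ with $w\in W$, so the two have the same image in $K/K'$. Thus $K*\Lv_{\ell+j}\subseteq K'\,(K*Wu)$. Copying this inclusion below each vertex of $S$ gives
\[
K*S\Lv_{\ell+j}\subseteq (K'*S)\,(K*SWu).
\]
By \eqref{eq:dim} we get $\liminf_i\lambda_i(K'*S)\ge \#S\cdot m^{-n}(1-m^{-j})$, and $j$ is arbitrary. The upper bound follows from $K'*S\le K*S$.
\end{proof}

\section{Finitely generated subgroups}\label{sec:fg}

For an antichain $X$, put
\[
Y:=\{xwx\mid x\in X,\ w\in W\}\qquad\text{and}\qquad L_X:=\overline{\langle\Delta_X(K),\Delta_Y(K)\rangle}.
\]
Note that $Y$ is a subset of the antichain $XWX$. By Lemma~\ref{lem:K}(i) we have $L_X\le K*X\le\Gamma$, and clearly $d(L_X)\le 2d(K)$.

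\begin{lemma}\label{lem:key}
If $x\in X$ and $|v|\ge\ell+|x|$, then $K'*xv\le L_X$.
\end{lemma}

\begin{proof}
Let $w\in W$ and $g,h\in K$. Since $g*wx\in K$, the group $L_X$ contains $\Delta_X(g*wx)=\Delta_{Xwx}(g)$. The subsets $Xwx$ and $Y$ of $XWX$ have only the vertex $xwx$ in common, by unique factorization. So \eqref{eq:comm} gives
\[
[\Delta_{Xwx}(g),\Delta_Y(h)]=[g,h]*xwx,
\]
and therefore $K'*xwx\le L_X$. Conjugating by $\Delta_X(k)$ yields $K'*x(wx)^k\le L_X$ for all $k\in K$. By Lemma~\ref{lem:W}, the vertices $(wx)^k$ with $w\in W$ and $k\in K$ exhaust the level $\ell+|x|$. Longer words $v$ are covered too, because $K'*u\le K'$ for every word $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha\in[0,1]$. To a vertex $v=v_1\cdots v_n$ attach the interval $I_v=[t,t+m^{-n}]$, where $t=\sum_j v_jm^{-j}$. Let $X$ be the antichain of those $v$ such that $I_v\subseteq[0,\alpha]$ and no proper prefix of $v$ has this property.

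Fix $n\ge1$. Let $A$ and $B$ consist of the first $\lfloor\alpha m^n\rfloor$ and the first $\lceil\alpha m^n\rceil$ vertices of $\Lv_n$, in lexicographic order. Every vertex of $A$ has a prefix in $X$, and no vertex of $\Lv_n\setminus B$ is comparable with a vertex of $X$. Hence Lemma~\ref{lem:key} and the inclusion $L_X\le K*X$ give
\[
K'*A\Lv_{n+\ell}\le L_X\qquad\text{and}\qquad L_X\cap(K*\Lv_n)\le K*B .
\]
The intersection has finite index in $L_X$ by Lemma~\ref{lem:K}(iii). For a nice filtration, Lemmata~\ref{lem:dimK} and~\ref{lem:dimKprime} now yield
\[
\frac{\lfloor\alpha m^n\rfloor}{m^n}\le\liminf_{i\to\infty}\lambda_i(L_X)\le\limsup_{i\to\infty}\lambda_i(L_X)\le\frac{\lceil\alpha m^n\rceil}{m^n}.
\]
Letting $n\to\infty$, we see that the $2d(K)$-generated group $L_X$ has strong Hausdorff dimension $\alpha$.
\end{proof}

\section{Arbitrary filtrations}\label{sec:all}

The group $L_X$ does not depend on the filtration, and niceness was used only to obtain \eqref{eq:dim}. So Theorem~\ref{thm:all} is a consequence of the following.

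\begin{proposition}\label{prop:all}
Every filtration of $\Gamma$ satisfies \eqref{eq:dim}.
\end{proposition}

The images of the groups $K*v$ in a finite quotient can fail to form a direct product only through central overlaps. We show that these overlaps are negligible. The first step is closely related to the finite generation criterion of Bondarenko and Samoilovych \cite[Theorem 3]{BS}; see also \cite{Radi}. We give a direct proof.

\begin{lemma}\label{lem:open}
The subgroup $\overline{K'}$ is open in $\Gamma$.
\end{lemma}

\begin{proof}
We use the transfer. If $B$ is an open subgroup of a profinite group $A$, a continuous homomorphism $\eta\colon B\to\Z_p$ transfers to a continuous homomorphism $\eta^A\colon A\to\Z_p$. For $g$ in the normal core of $B$ one has $\eta^A(g)=\sum_t\eta(tgt^{-1})$, where $t$ runs over a right transversal of $B$.

Suppose that $K/\overline{K'}$ is infinite. It is finitely generated and involves only primes $p\le m$, so there is a non-zero continuous homomorphism $\chi\colon K\to\Z_p$ for some $p$. Put $c=|\Gamma:K|$. As $K$ is finitely generated, $\overline{K'K^{pc}}$ is open, and so it contains $K*\Lv_n$ for some $n$. Thus every continuous homomorphism $K\to\Z_p$ maps $K*\Lv_n$ into $pc\Z_p$.

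Since $K*\Lv_n$ is open, $\chi(K*v)=p^e\Z_p$ for some $v\in\Lv_n$ and some $e\ge0$. Then $\eta(k):=p^{-e}\chi(k*v)$ maps $K$ onto $\Z_p$. Let $P$ be the stabilizer of $v$ in $K$ and let $H=\{g|_v\mid g\in P\}$, so that $K\le H\le\Gamma$. By \eqref{eq:conj}, the map $\eta$ is invariant under conjugation by $H$. Hence $\eta^H$ restricts to $|H:K|\,\eta$ on $K$.

Define $\zeta\colon P\to\Z_p$ by $\zeta(g)=\eta^H(g|_v)$. For $k\in K$ and $t\in K\setminus P$, the element $t(k*v)t^{-1}$ has trivial section at $v$. Therefore
\[
\zeta^K(k*v)=\zeta(k*v)=|H:K|\,\eta(k).
\]
As $|H:K|$ divides $c$, we obtain $\zeta^K(K*v)\supseteq c\Z_p$, a contradiction.
\end{proof}

Fix $s\ge1$ so large that $\St_\Gamma(s)\le\overline{K'}$ and $K$ acts non-trivially on $\Lv_s$. The next lemma is the usual double commutator argument; see \cite{Grigorchuk}.

\begin{lemma}\label{lem:sandwich}
If a closed normal subgroup $M$ of $\Gamma$ acts non-trivially on $\Lv_j$, then $\St_\Gamma(j+s)\le M$.
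\end{lemma}

\begin{proof}
Let $g\in M$ move $v\in\Lv_j$. For $h,k\in K$, the group $M$ contains $[[h*v,g],k*v]=[h^{-1},k]*v$. By transitivity $M$ contains $\overline{K'}*\Lv_j$, and
\[
\St_\Gamma(j+s)\le\St_\Gamma(s)*\Lv_j\le\overline{K'}*\Lv_j.\qedhere
\]
\end{proof}

We also need an element with small centralizers. It is obtained by lengthening cycles, much as in \cite[Lemma 4.4]{FGU}, but we lengthen all cycles at once.

\begin{lemma}\label{lem:cent}
For every $n\ge1$ there is $g\in K*\Lv_n$ whose centralizer $C_j$ in $\Gamma/\St_\Gamma(j)$ satisfies $\log|C_j|=o(m^j)$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Write $c_j(g)$ for the number of cycles of $g$ on $\Lv_j$. Starting from $g_0=1$, we construct $g_t\in K*\Lv_n$ with $c_{n+ts}(g_t)\le m^n(m^s-1)^t$.

Given $g_t$, choose one vertex $v$ in each of its cycles on $\Lv_{n+ts}$, and let $e_v$ be the length of that cycle. Put $g_{t+1}=\big(\prod_v k_v*v\big)g_t$ with $k_v\in K$, so that
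\[
g_{t+1}^{e_v}|_v=k_v\cdot g_t^{e_v}|_v .
\]
Choose $k_v$ so that this section acts non-trivially on $\Lv_s$. It then has at most $m^s-1$ cycles on $\Lv_s$, and these correspond to the cycles of $g_{t+1}$ on $\Lv_{n+(t+1)s}$ below the cycle of $v$. This gives the required bound.

As $g_{t+1}$ and $g_t$ agree on $\Lv_{n+ts}$, the sequence converges to some $g\in K*\Lv_n$ satisfying all these bounds. Since $c_{j+1}(g)\le m\,c_j(g)$, it follows that $c_j(g)=o(m^j)$.

Once the action of an element of $C_j$ on a level $\Lv_r$ with $r<j$ is known, its action on $\Lv_{r+1}$ is determined by the images of the children of one vertex from each $g$-cycle on $\Lv_r$. Hence $\log|C_j|\le\log(m!)\sum_{r<j}c_r(g)=o(m^j)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
Let $\{\Gamma_i\}$ be a filtration, and let $j=j(i)$ be the first level on which $\Gamma_i$ acts non-trivially. Then $j\to\infty$ as $i\to\infty$, and Lemma~\ref{lem:sandwich} gives
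\[
\St_\Gamma(j+s)\le\Gamma_i\le\St_\Gamma(j-1).
\]
The action of $K*\Lv_{j-1-s}$ on $\Lv_{j-1}$ shows that $\log|\Gamma:\Gamma_i|\ge m^{j-1-s}\log2$ for large $i$.

Fix $n\ge1$. Let $Q_i$ be the image of $K*\Lv_n$ in $\Gamma/\Gamma_i$, let $Z_i$ be the centre of $Q_i$, and take $g$ as in Lemma~\ref{lem:cent}. Then $Z_i$ centralizes the image of $g$. The order of a centralizer does not increase on passing to a quotient of a finite group, so
\[
\log|Z_i|\le\log|C_{j+s}|=o(m^j)=o(\log|\Gamma:\Gamma_i|).
\]

The images of the groups $K*v$, $v\in\Lv_n$, commute pairwise and generate $Q_i$. If a product of elements, one from each image, is central in $Q_i$, then so is each factor. Thus $Q_i/Z_i$ is the direct product of the images of the groups $K*v$ in it, and these have equal orders by conjugacy. Consequently, for $S\subseteq\Lv_n$,
\[
\lambda_i(K*S)=\frac{\#S}{m^n}\,\lambda_i(K*\Lv_n)+o(1)=\frac{\#S}{m^n}+o(1).\qedhere
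\]
\end{proof}

\end{document}
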